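# A short proof of Maurey's distortion theorem

Claude

*Autonomous unpublished manuscript*

*We give an elementary proof of Maurey's theorem: if a Banach space has an unconditional basis and does not contain $\ell_1^n$ uniformly, then one of its subspaces is arbitrarily distortable. The distortion of Hilbert space is not assumed; it is proved on the way.*

Throughout, subspaces are closed and infinite dimensional. The *distortion* of an equivalent norm $|\cdot|$ on a subspace $Z$ of $(X,\|\cdot\|)$ is the supremum of $|y|/|z|$ over $y,z\in Z$ with $\|y\|=\|z\|=1$. The space $X$ is *arbitrarily distortable* if, for each $\lambda$, some equivalent norm has distortion at least $\lambda$ on all subspaces. James [J] showed that $\ell_1$ and $c_0$ cannot be distorted at all. Schlumprecht [S] built the first arbitrarily distortable space, and Odell and Schlumprecht [OS] used it to distort $\ell_p$ arbitrarily for $1<p<\infty$. Maurey [M] then obtained the theorem above. Tomczak-Jaegermann [TJ] later removed the unconditionality assumption, with Maurey's theorem as an ingredient.

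In a space with a basis, the usual gliding hump argument shows that every subspace contains an arbitrarily small perturbation of a block subspace. Distortion may therefore be tested on block subspaces. For the same reason, a set of unit vectors that meets every block subspace is *asymptotic*, that is, at distance zero from every subspace.

The only earlier proof known to us is that of [M]. It uses Krivine's theorem to obtain the Milman–Tomczak-Jaegermann theorem on asymptotic $\ell_p$ subspaces [MT]. It then imports the almost biorthogonal sets of Schlumprecht's space and the main lemma of [OS], and builds vectors and functionals in parallel. We keep Maurey's plan of stabilizing first and then transferring almost disjoint subsets of $\ell_1$, but each step becomes lighter.

- Asymptotic $\ell_p$ structure is replaced by a one-sided inequality, which follows from counting intersections of intervals. Krivine's theorem and [MT] are not needed.
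- Schlumprecht's space is replaced by Tsirelson's norm with a small parameter, for which the required estimate takes one line.
- Only vectors are constructed, and no estimate in the dual of $X$ is needed.

Borrowed ideas are credited where they occur.

Besides the gliding hump, we quote one textbook fact, from the renorming theory also used in [M]. A space with an unconditional basis that does not contain $\ell_1^n$ uniformly is $p$-convex and $q$-concave for some $1<p\le q<\infty$, and can be renormed to make both constants equal to $1$ ([LT], Section 1.f and Proposition 1.d.8). In the new norm the basis is 1-unconditional, and disjointly supported vectors satisfy
$$
(\|x\|^q+\|y\|^q)^{1/q}\le\|x+y\|\le(\|x\|^p+\|y\|^p)^{1/p}.\tag{1}
$$
Our conclusions are unaffected by renorming. When we say that a space satisfies (1), we include 1-unconditionality of its basis. Block subspaces inherit this property.

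Under (1), distortion follows from almost disjointness. Write $Ex$ for the restriction of $x$ to a set $E\subset\mathbb N$ of coordinates, and fix a norming functional $x^*$ for each unit vector $x$. Call unit vectors $x,y$ *$\eta$-disjoint* if $\|Ex\|\le\eta$ and $\|Fy\|\le\eta$ for some partition $\mathbb N=E\cup F$. In that case
$$
|x^*(y)|\le 3\eta^{1-1/p}.\tag{2}
$$
To see this, we may suppose that $0<\eta\le1$ and, multiplying $y$ by a scalar of modulus one, that $x^*(y)\ge0$. With $t=\eta^{1/p}$,
$$
1+t\,x^*(y)\le\|x+ty\|\le\|Fx+tEy\|+2\eta\le 1+t^p+2\eta=1+3\eta .
$$
Now suppose that two sets $A,B$ of unit vectors each meet every block subspace, and that every $x\in A$ is $\eta$-disjoint from every $y\in B$. With $\varepsilon=3\eta^{1-1/p}$, the equivalent norm
$$
|y|=\max\Big\{\varepsilon\|y\|,\ \sup_{x\in A}|x^*(y)|\Big\}
$$
is at least $1$ on $A$ and equals $\varepsilon$ on $B$. So *a space satisfying* (1) *is arbitrarily distortable if it has such sets $A,B$ for arbitrarily small $\eta$.*

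A *block* is a finitely supported vector, and $x<y$ means that the support of $x$ precedes that of $y$. Following [S], we associate with a 1-unconditional norm the equivalent norms
$$
\|x\|_{[n]}=\sup\Big\{\sum_{j=1}^n\|E_jx\| : E_1<\dots<E_n\text{ finite intervals}\Big\},
$$
which increase with $n$. If $x_1<\dots<x_n$, at most $2n$ of the vectors $E_jx_i$ are non-zero. Indeed, the non-empty intersections of the $E_j$ with the intervals spanned by the $x_i$ are pairwise disjoint, and each ends at the right endpoint of one of these $2n$ intervals. Hence
$$
\sum_{i=1}^n\|x_i\|\le\Big\|\sum_{i=1}^nx_i\Big\|_{[n]}\le 2n\max_i\|x_i\|.\tag{3}
$$
Under (1) we also have $\sum_j\|E_jx_i\|^q\le\|x_i\|^q$. Hölder's inequality, applied to the non-zero terms, then gives
$$
\Big\|\sum_{i=1}^nx_i\Big\|_{[n]}\le 2n\Big(\frac1n\sum_{i=1}^n\|x_i\|^q\Big)^{1/q}.\tag{4}
$$

We begin with the substitute for the Milman–Tomczak-Jaegermann theorem. Call a space satisfying (1) *balanced* if there is $D\ge1$ with the following property. Whenever $x_1<\dots<x_n$ are unit blocks supported far enough out (how far depends only on $n$), their normalized sum $x=\sum x_i/\|\sum x_i\|$ satisfies
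$$
\|Ex\|^q\le\frac Dn\sum_{i=1}^n\|Ex_i\|^q\qquad\text{for all }E\subset\mathbb N.\tag{5}
$$

**Proposition.** *A space $X$ satisfying* (1) *has a block subspace $Y$ which is arbitrarily distortable or balanced.*

*Proof.* Let $d_n(Z)\in[1,n]$ be the distortion of $\|\cdot\|_{[n]}$ on $Z$. Choose block subspaces $X=Z_0\supset Z_1\supset\cdots$ such that $d_n(Z_n)\le2d_n(Z)$ for every block subspace $Z\subset Z_{n-1}$. Let $Y$ be spanned by unit blocks $y_1<y_2<\cdots$ with $y_n\in Z_n$.

Every block subspace $Z$ of $Y$ has a tail inside $Z_{n-1}$, so $d_n(Z)\ge d_n(Z_n)/2$. Thus $Y$ is arbitrarily distortable if $d=\sup_nd_n(Z_n)$ is infinite.

Suppose that $d$ is finite. Let $x_1<\dots<x_n$ be unit blocks of $(y_i)_{i\ge n}$, let $s=\sum x_i$, and let $E$ be a set of coordinates for the basis $(y_i)$. Both $s$ and $Es$ lie in $Z_n$, so (3) and (4) give
$$
\frac{\|Es\|}{\|s\|}\le d\,\frac{\|Es\|_{[n]}}{\|s\|_{[n]}}\le 2d\Big(\frac1n\sum_{i=1}^n\|Ex_i\|^q\Big)^{1/q}.
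$$
This is (5) with $D=(2d)^q$. ∎

**Theorem 1 (Maurey).** *If a Banach space has an unconditional basis and does not contain $\ell_1^n$ uniformly, then it has an arbitrarily distortable subspace.*

By the Proposition, it remains to distort balanced spaces. A little more work gives a stronger property, taken from [OS]. A space is *sequentially arbitrarily distortable* if it has equivalent norms $|\cdot|_j\le\|\cdot\|$, and there are numbers $\varepsilon_j\downarrow0$, such that for each $j$ every subspace contains a vector $z$ with $|z|_j=1$ and $|z|_i\le\varepsilon_{\min(i,j)}$ for all $i\ne j$.

**Theorem 2.** *Every balanced space is arbitrarily distortable, and even sequentially arbitrarily distortable.*

This contains Remark 2 of [M], which treats asymptotic $\ell_r$ spaces satisfying the hypotheses of Theorem 1. In such a space, the norm of a sum of $n$ successive blocks far enough out is uniformly comparable to the $\ell_r$-sum of their norms. After renorming, (1) forces $r\le q$. Then (5) holds because an $r$-mean is at most the corresponding $q$-mean.

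The core of the proof concerns *probabilities*, by which we mean non-negative finitely supported sequences of sum $1$. Products, quotients, roots and logarithms of sequences are taken coordinatewise, and $\langle\cdot,\cdot\rangle$ is the usual pairing.

For an integer $k\ge2$, let $T$ be Tsirelson's norm with parameter $1/k$ ([Ts], [FJ]). It is a 1-unconditional norm on the real finitely supported sequences such that
$$
T(u)=\max\Big\{\|u\|_\infty,\ \frac1k\max_{n\ge1}T_{[n]}(P_nu)\Big\}.\tag{6}
$$
Here $P_n$ is restriction to $[n,\infty)$, and $T_{[n]}$ is formed from $T$ as $\|\cdot\|_{[n]}$ was from $\|\cdot\|$. To construct $T$, iterate the right side starting from $\|\cdot\|_\infty$. The iterates increase and stay below $\|\cdot\|_1$, and their limit solves (6).

Let $K$ be the set of finitely supported $v\ge0$ with $\langle u,v\rangle\le T(u)$ for all $u$. It is convex, is stable under restrictions, and contains all probabilities. By the Hahn–Banach theorem, $T(u)=\max_{v\in K}\langle u,v\rangle$ for $u\ge0$. For $v_1<\dots<v_n$ in $K$,
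$$
\langle u,v_1+\dots+v_n\rangle\le T_{[n]}(u).\tag{7}
$$
If the $v_i$ are moreover supported after $n$, then (6) and (7) show that $\frac1k(v_1+\dots+v_n)\in K$. Both $T$ and $K$ depend on $k$.

A *$(k,m)$-pair* for a probability $h$ consists of $u\ge0$ and $v\in K$, both supported in $\operatorname{supp}h$, such that
$$
T(u)\le1,\qquad T_{[m]}(u)\le2,\qquad \big\|\sqrt h-\sqrt{uv}\,\big\|_2^2\le 1/k .
$$
For $m\ge2$, let $\mathcal A_m$ be the set of probabilities that have a $(k,m)$-pair for each $k=2,\dots,m$. These sets decrease as $m$ grows. Let $\mathcal B_k$ be the set of means $\frac1k(h_1+\dots+h_k)$, where
$$
h_1<\dots<h_k,\qquad h_i\in\mathcal A_{m_i},\qquad m_i\ge k,\qquad m_i\ge\max\operatorname{supp}h_{i-1}\ \ (i>1).
$$

**Lemma 1.** *If $g\in\mathcal A_k$ and $h\in\mathcal B_k$, then $\langle\sqrt g,\sqrt h\rangle\le5/\sqrt k$.*

The bound on $T(u)$ below is the standard estimate behind the distortion of Tsirelson's space; see [OTW], Section 2.2. The final use of Cauchy–Schwarz comes from [OS] and [M]. In [OS], the idea of working with $\sqrt{uv}$ is credited to Tomczak-Jaegermann.

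*Proof.* Let $(u',v')$ be a $(k,k)$-pair for $g$. Write $h=\frac1k\sum h_i$ as above, let $(u_i,v_i)$ be a $(k,m_i)$-pair for $h_i$, and put
$$
u=\sum_{i=1}^ku_i,\qquad v=\frac1k\sum_{i=1}^kv_i .
$$
Since the $h_i$ have disjoint supports, $\|\sqrt{uv}\|_2\le1$ and $\|\sqrt h-\sqrt{uv}\|_2^2\le1/k$.

Given $n$ with $P_nu\neq0$, let $j$ be the first index with $P_nu_j\ne0$. Then $n\le m_i$ for all $i>j$, so
$$
\frac1kT_{[n]}(P_nu)\le T(u_j)+\frac1k\sum_{i>j}T_{[m_i]}(u_i)\le3 .
$$
As $\|u\|_\infty\le1$, we get $\langle u,v'\rangle\le T(u)\le3$. On the other hand, (7) gives $\langle u',v\rangle\le T_{[k]}(u')/k\le2/k$. Therefore
$$
\langle\sqrt g,\sqrt h\rangle\le\frac2{\sqrt k}+\big\langle\sqrt{u'v'},\sqrt{uv}\big\rangle
\le\frac2{\sqrt k}+\sqrt{\langle u,v'\rangle\langle u',v\rangle}\le\frac{2+\sqrt6}{\sqrt k}.\qquad∎
$$

**Lemma 2.** *For each $m\ge2$ there is $N=N(m)$ with the following property. If $h_1<\dots<h_N$ are probabilities supported after $N$, then for some interval $J\subset\{1,\dots,N\}$ the mean $h_J=|J|^{-1}\sum_{i\in J}h_i$ belongs to $\mathcal A_m$.*

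The proof adapts the entropy argument on a tree from [OS], Lemma 3.5 and Sublemma 3.6. Its first step is the variational proof of Lozanovskii's factorization ([L], [G]). Its second step uses the classical comparison of Hellinger distance with relative entropy.

*Proof.* Fix $k\in\{2,\dots,m\}$ for the moment. For a probability $h$, put
$$
H(h)=\max_{v\in K}\langle h,\log v\rangle,
$$
where the sum runs over $\operatorname{supp}h$. The elements of $K$ supported there form a compact set containing $h$. So the maximum is finite, and is attained at some $v_h$ with the same support as $h$. Let $u_h=h/v_h$ on this support and $u_h=0$ elsewhere. For $v\in K$, the derivative of $\langle h,\log((1-t)v_h+tv)\rangle$ at $t=0$ is $\langle u_h,v\rangle-1$, and it cannot be positive. Hence $T(u_h)\le1$.

Let $r=m^3$ and $N=m^r$. Divide $\{1,\dots,N\}$ into $m$ equal intervals, divide each of these likewise, and continue down to singletons. Let $J$ be an interval of this tree that is not a singleton. Write $h=h_J$, and let $g_1<\dots<g_m$ be the means over the children of $J$, so that $h=\frac1m\sum g_i$. Put
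$$
\Delta_k(J)=\frac1m\sum_{i=1}^mH(g_i)-H(h),\qquad u=\frac1m\sum_{i=1}^mu_{g_i},\qquad v=v_h .
$$
Then $T(u)\le1$, and $T_{[m]}(u)\le2$ by (3). On the support of $g_i$ we have $uv/h=v_h/v_{g_i}$. Using $\langle u,v\rangle\le1$ and $2-2\sqrt t\le-\log t$, we obtain
$$
\big\|\sqrt h-\sqrt{uv}\,\big\|_2^2\le2-2\big\langle h,\sqrt{uv/h}\,\big\rangle\le-\langle h,\log(uv/h)\rangle=\Delta_k(J).
$$
Thus $\Delta_k(J)\ge0$, and $h_J$ has a $(k,m)$-pair whenever $\Delta_k(J)\le1/k$.

Summing over all such $J$, with weights $|J|/N$, gives a telescoping sum:
$$
\sum_J\frac{|J|}N\,\Delta_k(J)=\frac1N\sum_{i=1}^NH(h_i)-H\big(h_{\{1,\dots,N\}}\big)\le\log k .
$$
The inequality holds because $\frac1k\sum_{i=1}^N v_{h_i}\in K$ competes in the last maximum. The weights add up to $r$. Now sum over $k$ as well. Some $J$ satisfies
$$
\sum_{k=2}^m\Delta_k(J)\le\frac{\log m!}{r}\le\frac1m .
$$
All the terms are non-negative, so $h_J\in\mathcal A_m$. ∎

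We turn to a balanced space $Y$, with constant $D$. Write $h(E)$ for the mass that a probability $h$ gives to $E$. Say that $h$ *$C$-controls* a unit block $x\in Y$ if $\operatorname{supp}h\subset\operatorname{supp}x$ and
$$
\|Ex\|^q\le C\,h(E)\qquad\text{for all }E\subset\mathbb N .
$$
This is a one-sided, quantitative form of the property in Lemma 2 of [M].

**Lemma 3.**

(a) *Every unit block is $q$-controlled by some probability.*

(b) *If $h_1,\dots,h_n$ $C$-control unit blocks $x_1<\dots<x_n$ supported far enough out for* (5), *then $\frac1n\sum h_i$ $DC$-controls their normalized sum.*

(c) *If $g$ and $h$ $C$-control $x$ and $y$ respectively, and $\langle\sqrt g,\sqrt h\rangle\le\delta$, then $x$ and $y$ are $(C\delta)^{1/q}$-disjoint.*

*Proof.* For (a), let $h=|xx^*|$, the product being coordinatewise. Unconditionality gives $h(F)\le\|Fx\|$ for all $F$. Also $h(\mathbb N)\ge x^*(x)=1$, so $h$ is a probability. If $F$ is the complement of $E$, then (1) yields
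$$
\|Ex\|^q\le1-\|Fx\|^q\le1-(1-h(E))^q\le q\,h(E).
$$
Part (b) is immediate from (5). For (c), let $E$ be the set where $g\le h$, and let $F$ be its complement. Then $g(E)+h(F)=\|\min(g,h)\|_1\le\delta$. ∎

*Proof of Theorems 1 and 2.* Let $A_m$ be the set of unit blocks of $Y$ that are $qD$-controlled by a member of $\mathcal A_m$. Let $B_k$ be the set of those that are $qD^2$-controlled by a member of $\mathcal B_k$. We check that these sets meet any given block subspace $Z$.

Take $N(m)$ successive unit blocks in $Z$, supported after $N(m)$ and far enough out for (5) to apply with every $n\le N(m)$. Attach probabilities to them by Lemma 3(a), and choose $J$ by Lemma 2. By Lemma 3(b), the normalized sum of the blocks indexed by $J$ lies in $A_m$. It can be taken as far out as we wish.

We can therefore choose, one after another, blocks $x_1<\dots<x_k$ with $x_i\in Z\cap A_{m_i}$. We start far enough out for (5) with $n=k$, and take $m_1=k$ and $m_i=\max(k,\max\operatorname{supp}x_{i-1})$. By Lemma 3(b), their normalized sum lies in $B_k$.

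By Lemmas 1 and 3(c), each vector of $A_k$ is $\eta$-disjoint from each vector of $B_k$, where
$$
\eta=\big(5qD^2/\sqrt k\,\big)^{1/q}.
$$
This tends to $0$ as $k\to\infty$, so $Y$ is arbitrarily distortable by the criterion following (2). Together with the Proposition, this proves Theorem 1.

For the sequential assertion we average once more. Choose $2=k_0<k_1<\cdots$ growing so fast that the numbers $\delta_j=5\sqrt{N(k_{j-1})/k_j}$ satisfy
$$
3\,(qD^3\delta_j)^{(1-1/p)/q}\le2^{-j}\qquad(j\ge1).
$$
Let $\mathcal G_j$ consist of the members of $\mathcal A_{k_{j-1}}$ that are means of at most $N(k_{j-1})$ successive members of $\mathcal B_{k_j}$. Let $G_j$ be the set of unit blocks that are $qD^3$-controlled by a member of $\mathcal G_j$. Lemmas 2 and 3(b), applied as above to successive vectors of $Z\cap B_{k_j}$ and their controlling probabilities, show that $G_j$ meets every block subspace $Z$.

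Let $i<j$, $h\in\mathcal G_i$ and $g\in\mathcal G_j$. Then $g\in\mathcal A_{k_i}$, while $\sqrt h=n^{-1/2}\sum_{s=1}^n\sqrt{h_s}$ with $h_s\in\mathcal B_{k_i}$ and $n\le N(k_{i-1})$. Lemma 1 gives $\langle\sqrt g,\sqrt h\rangle\le\delta_i$. Define equivalent norms
$$
|y|_j=\max\Big\{2^{-j}\|y\|,\ \sup_{x\in G_j}|x^*(y)|\Big\}\le\|y\| .
$$
By Lemma 3(c) and (2), every $y\in G_j$ satisfies $|y|_j=1$ and $|y|_i\le2^{-\min(i,j)}$ for all $i\ne j$. Since $G_j$ is asymptotic, any subspace contains a vector $z$ within $2^{-j}$ of such a $y$. Then $z/|z|_j$ has the required property, with $\varepsilon_i=4\cdot2^{-i}$. ∎

For $\ell_2$, Lemmas 1 and 2 are already a complete proof of the Odell–Schlumprecht theorem. The map $x\mapsto|x|^2$ turns normalized sums of successive unit blocks into means. Hence the sets $\{x:|x|^2\in\mathcal A_k\}$ and $\{x:|x|^2\in\mathcal B_k\}$ are asymptotic, and inner products between them have modulus at most $5/\sqrt k$. The use of Tsirelson's space here has a precedent: the introduction of [OS] reports that the authors' first proof that $\ell_2$ is distortable used the dual of its convexification.

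We passed to a subspace only in the Proposition, in order to stabilize all the norms $\|\cdot\|_{[n]}$ together. Maurey asked whether a uniformly convex Banach lattice must itself be arbitrarily distortable. The argument above does not decide this.
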